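# Exact coexistence densities of quorum-sensing active particles with discontinuous motility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the mean-field kinetic equation for a planar interface in a suspension of active particles whose propulsion is switched off above a threshold of a self-generated chemical field. Previous analytical treatments keep only density and polarization and find an exponential density profile. We retain all angular moments. We show that the profile is unique, and express it and both coexisting densities through Mathieu modes for every speed and sensing range. An exact sum rule relates the excess of particles in front of the interface to the variance of their orientation at contact. For fast particles this excess stays finite and spreads over a distance that grows with the speed, an effect the existing closures miss. We prove, with an explicit error bound, that the binodals become independent of the sensing range when either the speed or the range is large. Finally, we prove that the solution obeys the switching rule at every position in this regime, and also for arbitrary range at moderate speeds.

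## I. Introduction

Many microorganisms estimate how crowded their surroundings are from the concentration of molecules that they secrete themselves [1]. Their response often resembles a switch. The same rule can be imposed on light-activated colloids through feedback, and stopping particles above a concentration threshold is enough to make them aggregate [2].

If the speed depends smoothly on density, such aggregation is described by the theory of motility-induced phase separation [3]. The binodals then follow from a gradient expansion [4], which has recently been carried consistently to fourth order for quorum-sensing particles with thermal noise [5]. A switch is beyond the reach of this expansion. It has been studied without translational diffusion by Rein *et al.* [6], and with translational diffusion by Fischer, Schmid, and Speck [7]. The latter authors closed the angular hierarchy at the level of density and polarization. They obtained an exponential interface and a two-phase region without a critical point.

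Later work addressed externally imposed motility steps [8–10]. Auschra *et al.* [10] solved the two-moment equations with a continuous polarization and corrected the density ratio of Ref. [7]. They also argued, and confirmed numerically, that their ratio holds without truncation. The ratio, however, is only one of two coexistence conditions. The other is that the concentration at the interface equals the threshold. It involves the entire density profile, for which only approximate or numerical results are available.

Here we determine the profile and both densities without closure or gradient expansion. We show that the two-moment profile is accurate for slow particles, whereas for fast particles it underestimates the leading finite-range shift of the binodals by an unbounded factor. We also establish that the interface is self-consistent in two parameter regimes. We borrow two tools from the study of active particles near walls: expansions in Mathieu modes [11] and the Siegmund duality between stationary densities and splitting probabilities [12].

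## II. Model

### A. Basic equations

We use the two-dimensional model of Ref. [7] without aligning torques. A particle has translational and rotational diffusion coefficients $D_0$ and $D_\mathrm{r}$. It swims with speed $v_0$ below the threshold $\bar c$ and is passive above. We measure lengths in units of $\ell=\sqrt{D_0/D_\mathrm{r}}$ and define

$$
v=\frac{v_0}{\sqrt{D_0D_\mathrm{r}}},\qquad \beta=\frac{v}{\sqrt2},\qquad k=\sqrt{1+\beta^2},\qquad \Delta=1-\frac1k . \tag{1}
$$

In these units $v$ is also the persistence length. The speed $v_*$ of Ref. [7] corresponds to $v=4$.

Let $\varphi$ be the angle between the orientation and the $x$-axis, $\mu=\cos\varphi$, and $\langle\cdot\rangle$ the uniform average over $\varphi$. We consider bounded steady states $\psi(x,\varphi)$ that are even in $\varphi$, with density $\rho=\langle\psi\rangle$. They obey

$$
\partial_xJ=\partial_\varphi^2\psi,\qquad J=v(x)\mu\psi-\partial_x\psi . \tag{2}
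$$

Each particle generates a concentration $\gamma e^{-r/\lambda}/(4\pi D_\mathrm{c}r)$, with production rate $\gamma$, diffusion coefficient $D_\mathrm{c}$, and range $\lambda$. We integrate along the interface and express the concentration in units of density,

$$
c=K*\rho,\qquad K(x)=\frac{K_0(|x|/\lambda)}{\pi\lambda},\qquad \hat K(q)=\frac1{\sqrt{1+\lambda^2q^2}} . \tag{3}
$$

Here $K_0$ is a modified Bessel function and $\hat K$ is the Fourier transform. The threshold becomes $\bar\rho=2D_\mathrm{c}\bar c/(\gamma\lambda)$.

For a single interface, $v(x)=0$ at $x<0$ and $v(x)=v$ at $x>0$. The switching rule requires $c(0)=\bar\rho$ together with

$$
\operatorname{sgn}(x)\,[c(0)-c(x)]>0\qquad(x\neq0). \tag{4}
$$

The equality fixes the densities, while Eq. (4) decides whether the state exists.

### B. Continuity condition

Equation (2) is uniformly elliptic. Both $\psi$ and $J$ are therefore continuous at $x=0$, and they are smooth on either side. In particular the polarization is continuous, as in Ref. [10] and unlike in Ref. [7].

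The total current $\langle J\rangle$ is constant. It vanishes because it equals $-\rho'$ for $x<0$ and $\rho$ is bounded. The stream function $G=\int_0^\varphi J\,d\varphi'$ is thus periodic and continuous, and Eq. (2) becomes

$$
\partial_x\psi=v(x)\mu\psi-\partial_\varphi G,\qquad \partial_xG=\partial_\varphi\psi . \tag{5}
$$

In Appendix A we show that for every $v$ there is exactly one bounded solution up to normalization, and that

$$
\psi>0,\qquad G\ge0\quad\text{for }0\le\varphi\le\pi . \tag{6}
$$

## III. Planar interface

### A. Angular modes

We expand

$$
\psi=\rho+\sqrt2\sum_{n\ge1}a_n\cos n\varphi,\qquad G=\sqrt2\sum_{n\ge1}b_n\sin n\varphi .
$$

On the passive side the density is a constant $\rho_\mathrm{c}$, and boundedness selects $a_n=-b_n\propto e^{nx}$. The passive phase thus imposes the boundary condition

$$
b_n(0)=-a_n(0),\qquad n\ge1 . \tag{7}
$$

On the active side, $\rho'=\beta a_1$ and $b_1'=-a_1$. Hence $\rho+\beta b_1$ is a constant, which we call $k^2\rho_\mathrm{g}$. With $u=(\beta\rho-b_1)/k$ we have

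$$
m(x)\equiv\rho(x)-\rho_\mathrm{g}=\frac\beta k\,u(x), \tag{8}
$$

and the remaining equations read

$$
\begin{aligned}
u'&=ka_1, & a_1'&=ku+\tfrac v2a_2,\\
b_n'&=-na_n, & a_n'&=-nb_n+\tfrac v2(a_{n-1}+a_{n+1})\qquad(n\ge2).
\end{aligned} \tag{9}
$$

The vector $V=(u,a_1,a_2,b_2,a_3,b_3,\dots)$ therefore obeys $V'=HV$ with a *symmetric* matrix $H$. This matrix consists of $2\times2$ blocks with eigenvalues $\pm k,\pm2,\pm3,\dots$ and a bounded coupling, so it is self-adjoint with discrete spectrum. By Eq. (9), $HV=0$ forces all $a_n$ to vanish and then $V=0$.

A bounded solution thus contains only negative eigenvalues $-\kappa_j$ and decays exponentially. It follows that $\psi\to\rho_\mathrm{g}$ and $G\to v\rho_\mathrm{g}\sin\varphi$, which identifies $\rho_\mathrm{g}$ as the gas density.

### B. A conserved quantity

Write $f^*(\varphi)=f(\pi-\varphi)$ and consider

$$
Q=\langle\psi\psi^*+GG^*\rangle . \tag{10}
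$$

Since $\mu^*=-\mu$, we have $\langle\mu\psi\psi^*\rangle=0$. Equation (5) and an integration by parts then give

$$
\tfrac12Q'=-\langle\psi^*\partial_\varphi G\rangle+\langle G^*\partial_\varphi\psi\rangle=0
$$

for any $v(x)$. Comparing the two bulk phases yields $\rho_\mathrm{c}^2=k^2\rho_\mathrm{g}^2$. This is a short proof of the ratio $\rho_\mathrm{g}/\rho_\mathrm{c}=1/k$ of Ref. [10], which replaces the value $1/k^2$ of Ref. [7].

From now on we normalize all profiles by $\rho_\mathrm{c}$. From $\rho(0)=1$, $\rho+\beta b_1=k$, and Eqs. (7) and (8), the contact values are

$$
u(0)=-a_1(0)=\tau\equiv\frac{k-1}{\beta},\qquad p_0\equiv\langle\mu\psi_0\rangle=-\frac{k-1}{v}, \tag{11}
$$

where $\psi_0=\psi(0,\cdot)$. The same $p_0$ was found in Ref. [10] within the closure, with numerical evidence that it is exact.

### C. Density profile

An eigenvector of $H$ corresponds to a solution $f_j(\varphi)e^{-\kappa_jx}$ of Eq. (2). The $\kappa_j$ are thus the positive numbers for which the Mathieu equation

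$$
f''+(\kappa^2+v\kappa\cos\varphi)f=0 \tag{12}
$$

has an even $2\pi$-periodic solution. Its coefficients $f_{j,n}=\langle f_j\cos n\varphi\rangle$ satisfy

$$
f_{j,1}=-\frac{\kappa_j}{v}f_{j,0},\qquad f_{j,n+1}=\frac{2(n^2-\kappa_j^2)}{v\kappa_j}f_{j,n}-f_{j,n-1}.
$$

In particular $f_{j,0}\ne0$, and we set $f_{j,0}=1$. Because $H$ is self-adjoint, these modes span all decaying solutions. Imposing Eq. (7) gives

$$
m(x)=\sum_jC_je^{-\kappa_jx},\qquad
\sum_jC_j\Big(1+\frac n{\kappa_j}\Big)f_{j,n}=-\frac v{2k}\delta_{n1}\quad(n\ge1). \tag{13}
$$

By Appendix A, exactly one solution of this linear system describes a bounded steady state.

Equation (11) implies $\sum_jC_j=\Delta$ and $\sum_jC_j\kappa_j=k\Delta$. The two-moment profile $\Delta e^{-kx}$ of Ref. [10] is the only single exponential that satisfies both sum rules. It has the exact value and slope at contact, but not the correct integral, as we now show.

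### D. Surface excess

Let $\Gamma=\int_0^\infty m\,dx$ be the excess of particles on the active side. Equations (8) and (9) give

$$
\rho''=k^2m+\frac{v^2}{2\sqrt2}a_2=v^2\langle\mu^2\psi\rangle+\rho-k . \tag{14}
$$

We integrate the first form, using $\rho'(0^+)=1-k$ and $\int_0^\infty a_2\,dx=b_2(0)/2=-a_2(0)/2$. The result is

$$
k^2\Gamma=k-1+\frac{v^2}{4}\big(2\langle\mu^2\psi_0\rangle-1\big).
$$

By Eq. (11), $k-1-v^2/4=-v^2p_0^2/2$. We thus obtain the sum rule

$$
\boxed{\;\Gamma=\Big(1-\frac1{k^2}\Big)\sigma^2,\qquad \sigma^2=\langle(\mu-p_0)^2\psi_0\rangle\;} \tag{15}
$$

where $\sigma^2$ is the variance of $\cos\varphi$ among the particles at the interface.

This variance cannot become small. By Eq. (7), $\langle G\sin n\varphi\rangle=-\langle\psi_0\cos n\varphi\rangle$ at $x=0$. We test the inequality $G\ge0$ with

$$
8\mu^2(1-\mu)\sin\varphi=2\sin\varphi-2\sin2\varphi+2\sin3\varphi-\sin4\varphi .
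$$

This gives $\langle B\psi_0\rangle\le0$ for the polynomial $B(\mu)=1+4\mu(1-\mu)(2\mu^2-1)$. Since $-1/\sqrt2<p_0<0$, we have $B(p_0)\ge1$. Moreover, $B''\ge-136$ on $[-1,1]$. Taylor's theorem about the mean $p_0$ then gives $0\ge1-68\sigma^2$. Hence, for every speed,

$$
\frac1{68}\le\sigma^2\le1 . \tag{16}
$$

The two-moment profile has excess $\Delta/k$, which vanishes for fast particles. The exact excess is $(k+1)\sigma^2$ times this value, a factor that grows linearly with $v$.

To locate the extra particles we use the cosine transform $S(q)=\int_0^\infty m\cos qx\,dx$. In Appendix B we prove, for all $v$ and $q>0$,

$$
|S(q)|\le\min\{3/q,\;7(qv)^{-1/3}\}. \tag{17}
$$

The Laplace transform $\tilde m(s)=\frac2\pi\int_0^\infty sS(q)\,dq/(s^2+q^2)$ consequently obeys

$$
|\tilde m(s)|\le9(sv)^{-1/3}. \tag{18}
$$

For $s=(18/\Gamma)^3/v$ this implies

$$
\frac\Gamma2\le\int_0^\infty m\,(1-e^{-sx})\,dx\le s\int_0^\infty x|m|\,dx .
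$$

Together with Eq. (16), we find $\int_0^\infty x|m|\,dx\ge\text{const}\times v$ for $v\ge4$. The dense phase is therefore surrounded by a halo that extends over at least a fixed fraction of the persistence length. In Refs. [7, 10] the decay length instead decreases with speed and never exceeds $\ell$.

## IV. Coexistence

### A. Binodals

We insert Eq. (13) into the threshold condition and restore $\rho_\mathrm{c}$. This gives our main result,

$$
\boxed{\;\rho_\mathrm{c}=k\rho_\mathrm{g}=\bar\rho\left[\frac{k+1}{2k}+I\right]^{-1},\qquad I=\int_0^\infty Km\,dx=\sum_jC_j\,\Theta(\kappa_j\lambda)\;} \tag{19}
$$

Here $\Theta(z)=\arccos z/(\pi\sqrt{1-z^2})$, continued analytically to $z>1$. Every steady state with a single planar interface has these densities, whatever the values of $v$ and $\lambda$.

Conversely, Eqs. (13) and (19) define such a state whenever Eq. (4) holds. We prove Eq. (4) if

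$$
v\le4\ \text{ with arbitrary }\lambda,\qquad\text{or}\qquad\lambda^2v\ge\Lambda, \tag{20}
$$

where $\Lambda$ is an absolute constant. The two cases are treated in Appendices C and D. The value of $\Lambda$ supplied by the proof is too large to be of numerical use. Its role is to guarantee that the interface exists in the two limits considered next.

### B. Fast particles and long sensing range

Parseval's identity gives $I=\pi^{-1}\int_0^\infty\hat KS\,dq$. With Eq. (17) and $\int_0^\infty z^{-1/3}(1+z^2)^{-1/2}dz<4.3$, we obtain for all parameters

$$
|I|\le10\,(\lambda^2v)^{-1/3}. \tag{21}
$$

Hence

$$
\rho_\mathrm{c}\simeq\frac{2k}{k+1}\bar\rho,\qquad\rho_\mathrm{g}\simeq\frac2{k+1}\bar\rho, \tag{22}
$$

with a relative error at most of order $(\lambda^2v)^{-1/3}$. This does not require the sensing range to exceed the persistence length. In particular, $\rho_\mathrm{c}\to2\bar\rho$ as $v\to\infty$ at every fixed $\lambda$, in place of the range-dependent limit of Ref. [7].

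The two-moment profile leads to the same limit (22), but to the wrong correction. For $\lambda\to\infty$ at fixed $v$, the logarithmic singularity of $K_0$ and Eq. (15) give

$$
I=\Big(1-\frac1{k^2}\Big)\sigma^2\,\frac{\ln\lambda}{\pi\lambda}+O(\lambda^{-1}). \tag{23}
$$

A long but finite range thus lowers both densities. The coefficient stays bounded away from zero as $v\to\infty$, whereas in the two-moment theory it decays like $1/v$.

### C. Slow particles and absence of a critical point

For $v\le4$ we can bound the error of the two-moment theory directly. In Appendix C we show that both ratios

$$
\frac{1-\rho(x)}{\Delta(1-e^{-kx})}\quad(x>0),\qquad\frac{1-\bar\rho/\rho_\mathrm{c}}{\Delta[\frac12-\Theta(k\lambda)]}
$$

lie between

$$
\frac{1-v^2/(14k)}{1+v^2/(4k^2)}\qquad\text{and}\qquad1+\frac{v^2}{14k}, \tag{24}
$$

uniformly in $x$ and $\lambda$.

By Eq. (20), coexistence persists down to arbitrarily small speeds, with $\rho_\mathrm{c}-\rho_\mathrm{g}=\bar\rho v^2/4+O(v^4)$. As the two densities merge, $m(x)/\Delta$ tends to $e^{-x}$, so the interfacial width remains finite. The absence of a critical point proposed in Ref. [7] is, in this sense, a property of the full kinetic equation.

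## V. Conclusions

We have obtained the planar binodals of threshold quorum sensing without truncating the angular hierarchy. The solution rests on the symmetry of the mode equations, a quadratic conserved quantity, and the positivity of the stream function. It bounds the error of the two-moment approximation for slow particles. For fast particles it reveals an extended halo, whose content is fixed by the orientational variance at contact and controls the leading dependence of the binodals on a long sensing range.

We have not proved Eq. (4) for $v>4$ with $\lambda^2v<\Lambda$. There, Eq. (19) gives the only possible densities of a single interface, but its existence remains open. We have also not addressed dynamical stability, curved interfaces, or fluctuations beyond mean field. Curvature deserves particular attention, since the halo suggests that it matters already for clusters as large as the persistence length.

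## Appendix A: Existence and uniqueness of the profile

We write $\nabla^2=\partial_x^2+\partial_\varphi^2$ and use standard results for elliptic operators with bounded drift [13]. These are solvability of the Dirichlet problem, the maximum principle, interior Hölder estimates, and Harnack's inequality. The latter states that a nonnegative solution of Eq. (2) obeys $\sup\psi\le\text{const}\times\inf\psi$ on interior strips of unit width, with a constant depending only on $v$.

*Comparison.* A solution of Eq. (2) that is nonnegative at $x=\pm L$ is nonnegative in between. To see this, take any smooth $\phi\ge0$ and solve $\nabla^2W+v(x)\mu\partial_xW=-\phi$ with $W=0$ at $x=\pm L$. Then $W\ge0$, and integration by parts gives

$$
\int_{-L}^L\langle\phi\psi\rangle dx=\langle\psi\partial_xW\rangle_{-L}-\langle\psi\partial_xW\rangle_L\ge0 .
$$

*Existence.* Following the idea of Siegmund duality [12], we solve $\nabla^2h=v(x)\mu\partial_xh$ with $h=\pm1$ at $x=\pm L$. The solution is even in $\varphi$, and $\psi_L=\partial_xh$ and $G_L=\partial_\varphi h$ satisfy Eq. (5). The maximum principle gives $\psi_L\ge0$ at both ends, and comparison extends this to the interior. Furthermore,

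$$
\nabla^2G_L-v(x)\mu\partial_xG_L=-v(x)\psi_L\sin\varphi\le0
$$

on $(-L,L)\times(0,\pi)$. Since $G_L$ vanishes on the boundary of this rectangle, $G_L\ge0$ inside.

We normalize $\langle\psi_L\rangle=1$ at $x=0$. By the Harnack and Hölder estimates, a subsequence converges locally as $L\to\infty$ to a solution of Eq. (5) that obeys Eq. (6). Its density is 1 for $x<0$. For $x>0$ the density is bounded, because $\rho+\beta b_1$ is constant and $b_1\ge0$. Harnack's inequality then bounds $\psi$.

*Uniqueness.* The difference $\delta\psi$ of two bounded solutions with equal $\rho_\mathrm{c}$ has $Q=0$. By Secs. III A and III B, it tends to zero at both ends. For any $\epsilon>0$ we thus have $|\delta\psi|\le\epsilon\psi$ at $x=\pm L$ for all large $L$. Comparison extends this inequality to all $x$, so $\delta\psi=0$.

## Appendix B: Bound on the cosine transform

Let $N$ multiply the $n$th angular mode by $n$. Equation (7) states that $J=-N\psi_0$ at $x=0$. Transforming Eq. (2) on the half line gives

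$$
(q^2-\partial_\varphi^2+iqv\mu)\Big[\int_0^\infty\big(\psi-k^{-1}\big)e^{-iqx}dx+\frac1{iqk}\Big]=-(iq+N)\psi_0 .
$$

Hence $S=-\operatorname{Re}\langle\Phi\,(iq+N)\psi_0\rangle$, where $\Phi$ solves $(q^2-\partial_\varphi^2+iqv\mu)\Phi=1$.

Set $\alpha=qv/2$ and $\Phi=Z[1+2\sum_{n\ge1}(-i)^n\zeta_n\cos n\varphi]$. With $\zeta_0=1$ and $X=\alpha\zeta_1$,

$$
(q^2+n^2)\zeta_n=\alpha(\zeta_{n-1}-\zeta_{n+1}),\qquad Z=\frac1{q^2+2X}. \tag{B1}
$$

The decaying solution is given by a continued fraction with positive entries, so $\zeta_n>0$ and $\zeta_{n+2}\le\zeta_n$. Since $\psi_0>0$ implies $|\langle\psi_0\cos n\varphi\rangle|\le1$, we have $|S|\le S_\mathrm{o}+S_\mathrm{e}$ with

$$
S_\mathrm{o}=2Zq\sum_{n\text{ odd}}\zeta_n,\qquad S_\mathrm{e}=2Z\sum_{n\text{ even}}n\zeta_n .
$$

Summing Eq. (B1) over odd and over even $n\ge1$ gives

$$
\sum_{n\text{ odd}}(q^2+n^2)\zeta_n=\alpha,\qquad\sum_{n\text{ even}}(q^2+n^2)\zeta_n=X . \tag{B2}
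$$

We also need a lower bound on $X$. From Eq. (B1),

$$
\alpha(\zeta_{n-1}^2-\zeta_{n+1}^2)=(q^2+n^2)(\zeta_{n-1}\zeta_n+\zeta_n\zeta_{n+1}).
$$

The sum over even $n\ge2$ equals $\alpha\zeta_1^2$, and the sum over odd $n\ge3$ equals $\alpha\zeta_2^2$. Each product $\zeta_n\zeta_{n+1}$ enters the second sum with at most $9/4$ times its weight in the first. Thus $\zeta_2\le3\zeta_1/2$, and Eq. (B1) at $n=1$ gives

$$
X\ge\frac{\alpha^2}{q^2+1+3\alpha/2}. \tag{B3}
$$

For all $\alpha$, Eq. (B2) and $2ZX\le1$ imply

$$
S_\mathrm{e}\le\tfrac12\min(1,1/q),\qquad S_\mathrm{o}\le\frac{2Zq\alpha}{q^2+1}.
$$

For $\alpha\le1$, we use $Z^{-1}\ge2q\sqrt{2X}$ and Eq. (B3) to find $S_\mathrm{o}\le\frac{\sqrt5}2(q^2+1)^{-1/2}$. Then $|S|\le2\min(1,1/q)$, which implies Eq. (17).

For $\alpha\ge1$, Eq. (B3) gives $Z^{-1}\ge q^2+2\alpha^2/(q^2+5\alpha/2)\ge4\alpha/5$. Hence $S_\mathrm{o}\le5/(2q)$ and $|S|\le3/q$. Splitting the sums at an arbitrary $M>0$, we also have

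$$
\sum_{n\text{ even}}n\zeta_n\le\frac{M^2}2+\frac XM,\qquad\sum_{n\text{ odd}}\zeta_n\le M\zeta_1+\frac\alpha{M^2}.
$$

We choose $M^3=X$ in the first bound and $M^3=\alpha/\zeta_1$ in the second. With $X\le1/(2Z)$ and $Z\le5/(4\alpha)$, this yields $S_\mathrm{e}\le2.1\,\alpha^{-1/3}$ and $S_\mathrm{o}\le3q\alpha^{-2/3}$. The geometric mean of the two bounds on $S_\mathrm{o}$ is less than $2.8\,\alpha^{-1/3}$. Thus $|S|\le5\alpha^{-1/3}$, which completes the proof of Eq. (17).

## Appendix C: Threshold condition at moderate speeds

### 1. Higher moments at contact

We multiply Eq. (2) by $\psi$ and integrate over $x>0$:

$$
\int_0^\infty\langle|\nabla\psi|^2\rangle dx=-\langle\psi_0N\psi_0\rangle-\frac v2\langle\mu\psi_0^2\rangle .
$$

On the left we use $\rho'=\beta a_1$ and the inequality $\int_0^\infty(f'^2+\nu^2f^2)dx\ge\nu f(0)^2$. The left side is then at least $k\tau^2+\sum_{n\ge2}na_n^2$, where from now on $a_n=a_n(0)$. Since $\beta\tau=(k+1)\tau^2$, the right side equals

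$$
k\tau^2+\frac v2\tau a_2-\sum_{n\ge2}\Big(na_n^2+\frac v2a_na_{n+1}\Big).
$$

Consequently,

$$
\sum_{n\ge2}\Big(na_n^2+\frac v4a_na_{n+1}\Big)\le\frac v4\tau a_2 .
$$

Let $\varepsilon^2=\sum_{n\ge2}a_n^2$. For $v\le4$, the inequality $|a_na_{n+1}|\le a_n^2/4+a_{n+1}^2$ bounds the left side from below by $7\varepsilon^2/4$. Hence

$$
\varepsilon/\tau\le v/7 . \tag{C1}
$$

### 2. Spectral estimate

Let $e$ be the unit vector along $u$. We denote by $\mathbb E$ and $\operatorname{sd}$ the mean and standard deviation with respect to the spectral measure of $|H|$ in the state $e$.

The matrix $H$ couples the components $(u,a_2,b_3,a_4,\dots)$ only to the remaining ones. Functions of $|H|$ therefore preserve this set of components. By Eqs. (7) and (11), the projection of $V(0)$ onto it is $\tau e$ plus an orthogonal vector of norm $\varepsilon$. For bounded $F$ we have $\sum_jC_jF(\kappa_j)=(\beta/k)\,V(0)\cdot F(|H|)e$. The Cauchy–Schwarz inequality and Eq. (C1) then give

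$$
\Big|\frac1\Delta\sum_jC_jF(\kappa_j)-\mathbb EF\Big|\le\frac v7\operatorname{sd}F . \tag{C2}
$$

From Eq. (9), $\mathbb E\kappa^2=k^2$ and $\mathbb E\kappa^4=k^4(1+g^2)$ with $g=v/(2k)\le2/3$. Hölder's inequality gives $(\mathbb E\kappa)^2\ge k^2/(1+g^2)$, that is, $\operatorname{sd}\kappa\le g\,\mathbb E\kappa$.

Now let

$$
F_w(\kappa)=\kappa\int_0^\infty e^{-\kappa y}w(y)\,dy
$$

with $w$ bounded, nonnegative, and nonincreasing. Then $F_w$ is nondecreasing and concave, while $F_w/\kappa$ is decreasing and convex. We claim that

$$
\operatorname{sd}F_w\le g\,\mathbb EF_w,\qquad\frac{F_w(k)}{1+g^2}\le\mathbb EF_w\le F_w(k). \tag{C3}
$$

For the first inequality, rescale $F_w$ so that $\mathbb EF_w=\mathbb E\kappa$. The difference $F_w-\kappa$ changes sign once, from positive to negative, at some $\kappa_0$. Therefore

$$
\mathbb E(F_w^2-\kappa^2)=\mathbb E[(F_w-\kappa)(F_w+\kappa-2\kappa_0)]\le0 .
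$$

The upper bound on $\mathbb EF_w$ follows from Jensen's inequality and $\mathbb E\kappa\le k$. For the lower bound we apply Jensen's inequality to $F_w/\kappa$ with weight $\kappa/\mathbb E\kappa$. Under this weight the mean of $\kappa$ is $k^2/\mathbb E\kappa\ge k$, which gives $\mathbb EF_w\ge(\mathbb E\kappa/k)^2F_w(k)$.

The functions $1-e^{-\kappa x}$ and $\frac12-\Theta(\kappa\lambda)=\int_0^\infty K(x)(1-e^{-\kappa x})dx$ are both of the form $F_w$. Equations (C2) and (C3) thus prove Eq. (24).

### 3. Sign of the concentration difference

Integrating $c'=K*\rho'$ gives

$$
\operatorname{sgn}(x)[c(0)-c(x)]=\sum_jC_jF_w(\kappa_j),\qquad w(y)=\Big|\int_0^xK(x'-y)\,dx'\Big| .
$$

For $x<0$, the weight $w$ decreases on $y>0$ and Eq. (C3) applies directly.

For $x>0$, the weight increases up to $y=x/2$ and decreases afterwards, with $w(x/2)\le2w(0)$. We write $w=w_+-w_-$ with $w_+(y)=w(\max\{y,x/2\})$. Both $w_\pm$ are nonincreasing, and $0\le w_-\le w_+/2$. The functions $F_{w_\pm}$ are nondecreasing, so their covariance is nonnegative. Hence

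$$
(\operatorname{sd}F_w)^2\le g^2\big[(\mathbb EF_{w_+})^2+(\mathbb EF_{w_-})^2\big]\le5g^2(\mathbb EF_w)^2 .
$$

For either sign of $x$, Eq. (C2) now gives

$$
\sum_jC_jF_w(\kappa_j)\ge\Big(1-\frac{8\sqrt5}{21}\Big)\Delta\,\mathbb EF_w>0 .
$$

This proves Eq. (4) for $v\le4$.

## Appendix D: Threshold condition at high speed or long range

By Appendix C we may assume $v\ge4$, so that $\Delta\ge2/3$ and $k\le v$. All constants in this appendix are absolute. Define

$$
R(s)=s\int_0^\infty e^{-sx}(1-\rho)\,dx=\Delta-s\tilde m(s).
$$

Equation (18) gives $R\ge\frac23-9(s^2/v)^{1/3}$. In particular, $R\ge1/3$ for $s\le s_0\equiv\sqrt v/200$.

For large $s$ we use the second form of Eq. (14), which shows that $\rho+kx^2/2$ is convex. The average of its derivative with weight $se^{-sx}$ equals $k/s-sR(s)$ and is therefore nonincreasing in $s$. Comparing with $s=\sqrt v$, we find $R(s)\ge-10\sqrt v/s$ for $s\ge\sqrt v$.

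The kernel is a mixture of exponentials,

$$
K(x)=\int_{1/\lambda}^\infty e^{-s|x|}d\omega(s),\qquad d\omega=\frac{ds}{\pi\sqrt{\lambda^2s^2-1}} .
$$

For $\lambda s_0\ge2$, the bounds above show that the negative part of $R$ has $\omega$-integral at most $\text{const}/\lambda$. The interval $[1/\lambda,s_0]$ has measure $\operatorname{arcosh}(\lambda s_0)/(\pi\lambda)$. For large $\lambda^2v$, every positive nonincreasing function $f$ thus obeys

$$
\int Rf\,d\omega\ge\frac16\int_{1/\lambda}^{s_0}f\,d\omega>0 . \tag{D1}
$$

For $x<0$ we have $c(x)-c(0)=\int R(s)\,s^{-1}(1-e^{-s|x|})\,d\omega$. This is positive by Eq. (D1).

For $x>0$ we write $\rho-1/k$ as the even extension of $m$ plus the function $1-\rho(|x|)$ supported on the negative axis. This gives

$$
T(q)\equiv\int_0^\infty\big[c(x)-k^{-1}\big]\cos qx\,dx=\hat K(q)S(q)+\int\frac{R(s)}{s^2+q^2}\,d\omega .
$$

Put $z=\lambda q$ and $\eta=(\lambda^2v)^{-1/3}$. For $z\ge1$, we use Eq. (17) for the first term. For the second we use Eq. (D1) and keep only $s\le2q$. The result is

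$$
T\ge\frac\lambda{z^2}\left[\frac{\operatorname{arcosh}\min(\lambda s_0,2z)}{30\pi}-\min(3,7\eta z^{2/3})\right].
$$

Fix $z_1$ by $\operatorname{arcosh}2z_1=180\pi$, and take $\eta$ so small that $\lambda s_0\ge2z_1$. For $z\ge z_1$ the bracket is at least 3. For $1\le z\le z_1$ it exceeds a positive constant once $\eta$ is small enough. For $z\le1$, the same two estimates give $T\ge-7\lambda\eta z^{-1/3}$.

Finally, Fourier inversion gives

$$
c(0)-c(x)=\frac2\pi\int_0^\infty T(q)(1-\cos qx)\,dq .
$$

The range $z\ge2$ contributes a nonnegative amount, and $1\le z\le2$ contributes at least $A_1\min(1,x^2/\lambda^2)$. The range $z\le1$ contributes at least $-A_2\eta\min(1,x^2/\lambda^2)$. Here $A_1$ and $A_2$ are positive constants. For small $\eta$ the sum is positive at every $x>0$, which proves Eq. (4) for $\lambda^2v\ge\Lambda$.
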